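\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\ft}{\mathbb{F}_2}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\cok}{\mathrm{cok}\,J}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\numberwithin{equation}{section}

\begin{document}
\title{Elementary abelian $2$-groups acting on exotic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the rank of an elementary abelian $2$-group which acts smoothly and effectively on an exotic $n$-sphere. If the sphere bounds a spin manifold and has Adams filtration at most $s$, the rank is at most a power of $\log n$, with an exponent depending only on $s$. For the spheres of dimension $2^j$ which carry Mahowald's classes $\eta_j$, we show that the rank is at most $4j+1$, whereas the standard sphere admits rank $2^j+1$. The general bound rests on a qualitative extension to higher Tor groups of Wood's theorem on the Steenrod algebra generators of a polynomial ring.
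\end{abstract}

\section*{Introduction}

Let $\Sigma$ denote a smooth homotopy sphere of dimension $n\geq5$. Let $r_2(\Sigma)$ be the largest integer $r$ such that $(\bz/2)^r$ acts smoothly and effectively on $\Sigma$. Smith theory gives $r_2(\Sigma)\leq n+1$, and the standard sphere attains this value.

Exotic spheres are known to have little connected symmetry. Lawson and Yau (\cite{LY}) showed that only tori can act effectively, among compact connected Lie groups, on a sphere which bounds no spin manifold. Straume (\cite{Str}) obtained a bound linear in $n$ for the dimension of a compact Lie group acting effectively on a sphere which bounds no parallelizable manifold. For finite groups, the work of Schultz (\cite{Sch}) and Stolz (\cite{Sto}) relates the differentiable structure to the fixed sets of periodic diffeomorphisms. It is natural to ask whether an exotic structure can also force finite transformation groups to be far smaller than linear ones. To our knowledge, no upper bound for $r_2(\Sigma)$ better than linear in $n$ has been obtained for any infinite family of homotopy spheres.

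Our purpose is to answer this question for all families of bounded Adams filtration. As in the work of Schultz, we pass from an action to the normal invariant of its Borel construction. This gives a stable cohomotopy class on a Thom space over the classifying space of the group. We study it by dividing out the Euler class one character at a time, and then applying the Ext form of the Segal conjecture, due to Adams, Gunawardena and Miller (\cite{AGM}).

In \S1 we fix notation and prove the algebraic result which we need. Wood (\cite{W}) showed that the generators of $\ft[x_1,\ldots,x_c]$ over the Steenrod algebra lie in degrees $t$ such that $t+c$ has at most $c$ binary digits equal to $1$. Theorem \ref{wood} gives a restriction of the same kind on every higher Tor group.

In \S2 we show that the dimensions of the fixed sets of all subgroups are governed by a very thin set of integers (Prop.~\ref{fix}). We deduce our main result, Theorem \ref{main}: if $\Sigma$ bounds a spin manifold and has Adams filtration at most $s$, then
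$$r_2(\Sigma)\leq 1+(s+1)(2\log_2n+5)^{B(s)},$$
where $B(s)$ depends only on $s$. The dimension of a compact Lie group acting effectively on $\Sigma$ then has a bound of the same form (Cor.~\ref{lie}).

In \S3 we specialize to the spheres of dimension $2^j$ which carry Mahowald's classes $\eta_j$ (\cite{Mah}). Here the Ext groups involved are known, and in Theorem \ref{eta} we obtain the explicit bound $r_2(\Sigma)\leq4j+1$. We do not determine the true order of growth of $r_2$ in these families; see the concluding remarks.

\section{Preliminaries}

Cohomology has coefficients in $\ft$, and $A$ denotes the mod $2$ Steenrod algebra. For a graded module $N$, we write $N[d]$ for $N$ with degrees raised by $d$. We abbreviate
$$\Ext^{s,t}(N):=\Ext_A^{s,t}(\ft,N),\qquad \Tor_s(N):=\Tor_s^A(\ft,N),$$
so that $\Ext^{s,t}(N[d])=\Ext^{s,t+d}(N)$. A {\it $2$-torus} is a group isomorphic to some $(\bz/2)^r$. A subgroup has {\it corank} $c$ if its index is $2^c$.

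\subsection{Homotopy spheres}

The stable framings of $\Sigma$ represent the elements of a coset of the image of the $J$-homomorphism in the stable stem $\pi_n^s$ (see \cite{KM}). Let $SF$ be the space of stable self-maps of degree one of the sphere, so that $\pi_n(SF)=\pi_n^s$. Up to sign, this coset is the inverse image under $SF\to F/O$ of the normal invariant $\nu(\Sigma)\in\pi_n(F/O)$.

\begin{defn}
We say that $\Sigma$ has Adams filtration at most $s$ if every element of this coset has mod $2$ Adams filtration at most $s$.
\end{defn}

We shall use Sullivan's splitting in the following form (see \cite[Chapter 5]{MM} and \cite[Chapter V]{May2}). After localization at $2$ there is a map $e:F/O\to BSO_{\otimes}$, with homotopy fibre $\cok$, such that:
\begin{enumerate}
\item[(i)] the map $\cok\to F/O$ has a homotopy retraction and lifts to $SF$;
\item[(ii)] the composite $SF\to F/O\to BSO_{\otimes}$ induces the unit map $\pi_n^s\to KO_n$ for $n\geq2$.
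\end{enumerate}
By (ii), if $\Sigma$ bounds a spin manifold then $e_*\nu(\Sigma)=0$.

\begin{exam}\label{mah}\rm
Let $j\geq4$ and $n=2^j$. Mahowald (\cite{Mah}) constructed a class $\eta_j\in\pi_n^s$ detected by $h_1h_j$, hence of Adams filtration $2$. By \cite{KM} any such class is represented by a framed homotopy sphere, which we call a {\it Mahowald sphere}. Like every homotopy sphere of dimension divisible by $8$, it bounds a spin manifold.

The image of $J$ in $\pi_n^s$ is generated by a product $\eta\rho$ with $\rho\in\pi^s_{n-1}$. By the Hopf invariant one theorem $\rho$ has filtration at least $2$, so $\eta\rho$ has filtration at least $3$. Thus a Mahowald sphere has Adams filtration at most $2$.
\end{exam}

\subsection{Binary expansions}

For an integer $m\geq0$, let $\alpha(m)$ be the number of ones in its binary expansion. For any integer $m$, let $w(m)$ be the least number of terms in an expression of $m$ as a sum of numbers $\pm2^i$, $i\geq0$. We have
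\begin{equation}\label{w}
w(m+m')\leq w(m)+w(m'),\quad w(2m)\leq w(m),\quad w(\lfloor m/2^l\rfloor)\leq w(m)+1 .
\end{equation}
For the last inequality, note that the exponents in a shortest expression are distinct. The terms with $i<l$ therefore add up to less than $2^l$ in absolute value.

A shortest expression can be chosen with no two consecutive exponents (the non-adjacent form). For $m>0$ its largest term is then less than $2m$. Hence
\begin{equation}\label{count}
\#\{m: 0\leq m\leq n,\ w(m)\leq B\}\leq(2\log_2n+5)^B .
\end{equation}

\subsection{Polynomial rings over the Steenrod algebra}

Let $P:=H^*(B(\bz/2)^c)=\ft[x_1,\ldots,x_c]$.

\begin{thm}\label{wood}
For all $s,c\geq0$ there is a constant $b(s,c)$ such that $\Tor_s(P)$ vanishes in every degree $t$ with $w(t)>b(s,c)$.
\end{thm}

The proof is by descent along the Frobenius map. Its main step uses the projection onto the monomials with all exponents odd, which Kameko (\cite{K}) used to study $\Tor_0$. To carry out the induction we enlarge the class of modules and allow twists by Euler classes.

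By an {\it $A$-$P$-module} we mean a graded $P$-module with an action of $A$ satisfying the Cartan formula. Let $\cc$ be the class of those which have a finite filtration with quotients $(I/J)[d]$, where $J\subseteq I\subseteq P$ are homogeneous $A$-stable ideals. This class is closed under submodules, quotients and extensions.

\begin{nota}\rm
Let $k=(k_\chi)$ be a family of nonnegative integers indexed by the nonzero linear forms $\chi\in P$. We put
$$e^k:=\prod_\chi\chi^{k_\chi},\qquad w(k):=\max_\chi w(k_\chi),\qquad N(k):=N\otimes_Pe^kP$$
for an $A$-$P$-module $N$. An integer is regarded as a constant family. In particular, in this subsection $e$ is the product of all nonzero linear forms.
\end{nota}

We call $N$ {\it $s$-sparse} if for every $b$ there is a $b'$ such that
$$w(k)\leq b\ \mbox{ and }\ \Tor_s(N(k))_t\neq0\quad\Longrightarrow\quad w(t)\leq b'.$$
This property is preserved by shifts. Twisting is exact, so for an exact sequence $0\to N'\to N\to N''\to0$ we have two rules. If $N'$ and $N''$ are $s$-sparse, then so is $N$. If $N$ is $s$-sparse and $N''$ is $(s+1)$-sparse, then $N'$ is $s$-sparse.

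Let $E\subset A$ be the exterior algebra on the Milnor primitives $Q_0,Q_1,\ldots$. It is a normal sub-Hopf algebra, and $A/\!/E$ is $A$ with doubled degrees. Writing $H_j(M):=\Tor_j^E(\ft,M)$, we have the Cartan--Eilenberg spectral sequence
\begin{equation}\label{ce}
\Tor_i^{A/\!/E}(\ft,H_j(M))\Longrightarrow\Tor_{i+j}(M).
\end{equation}

Let $R\subseteq P$ be the subring of squares. The operation $Q_i$ acts on $P$ as the $R$-linear derivation $\sum_m x_m^{2^{i+1}}\partial/\partial x_m$. The Moore determinant $\det(x_m^{2^{i+1}})_{0\leq i<c}$ is nonzero. Hence $Q_0,\ldots,Q_{c-1}$ and the $\partial/\partial x_m$ are bases of the same space over the fraction field of $R$.

Define $A$-$R$-modules, and a class $\cc'$ of them, in the same way as for $P$. Let $P_{\leq i}$ be the $R$-span of the squarefree monomials of degree at most $i$. It is $A$-stable, and $P_{\leq i}/P_{\leq i-1}$ is a direct sum of copies of $R[i]$. Thus $P\in\cc'$, and we have a projection of $A$-$R$-modules
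$$\kappa:P\longrightarrow P/P_{\leq c-1}=R[c].$$

Suppose that $N\in\cc'$ and that $E$ acts trivially on $N$. Then $N$ is the direct sum of its even and odd parts. After shifting the odd part by one and halving degrees, both parts become modules in $\cc$. Under this {\it halving}, $\Tor^{A/\!/E}$ becomes $\Tor^A$, and the functor $-\otimes_Re^{2k}R$ becomes the twist by $k$.

\begin{lem}\label{koszul}
Let $c\geq1$, and let $M=e^\epsilon P$ with all $\epsilon_\chi\in\{0,1\}$.
\begin{enumerate}
\item The map $H_0(M)\to R[c]$ induced by $\kappa$ has kernel and cokernel which are torsion modules in $\cc'$.
\item There are modules $N_0,N_1,\ldots$ in $\cc'$, on which $E$ acts trivially, with the following property. For each $j$, the module $H_j(M)$ has a filtration, finite in each degree, with quotients
$$(N_i\otimes_Re^{2m}R)[d],\qquad i\leq j,\quad m\geq0,\quad w(m)\leq j,\quad w(d)\leq2j.$$
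\end{enumerate}
\end{lem}

\pf (1) The module $H_0(M)=M/\sum_iQ_iM$ is a subquotient of $P$, so it lies in $\cc'$. Over the fraction field of $R$ it becomes the quotient of $P$ by the images of the $\partial/\partial x_m$. This quotient has basis $x_1\cdots x_c$, so the map becomes an isomorphism.

(2) Let $\fe$ be the span of the $Q_i$. It is the space of primitives of $A$, and so is stable under the adjoint action. The homology of the Koszul complex
$$\Gamma^j(\fe)\otimes M=\Gamma_R^j(\fe_R)\otimes_RM,\qquad \fe_R:=R\otimes\fe,$$
is $H_j(M)$. Here $\Gamma$ denotes divided powers. The differential is the comultiplication $\Gamma^j\to\Gamma^{j-1}\otimes\Gamma^1$ followed by the action on $M$. This is a complex of $A$-$R$-modules, and the induced action on homology is the one in (\ref{ce}).

Evaluation at $x_1,\ldots,x_c$ gives a map $\fe_R\to R[-1]^c$. It is $A$-linear, because an operation of positive degree takes $x_m$ to a square, and derivations kill squares. Let $\fk$ be its kernel and $\fq$ its image. Then $\fk$ annihilates $P$, and hence $M$.

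Identify $\sum r_iQ_i$ with the additive polynomial $\sum r_iu^{2^{i+1}}$. Consider the Dickson polynomial
$$D(u):=\prod_{\lambda}(u+\lambda)=u^{2^c}+\cdots+eu,$$
where $\lambda$ runs over all linear forms, including zero. For $i\geq0$ the polynomial $D_i:=D^{2^{i+1}}$ belongs to $\fk$. Its highest term is $Q_{c+i}$ and its lowest term is $e^{2^{i+1}}Q_i$.

The highest terms show that $Q_0,\ldots,Q_{c-1},D_0,D_1,\ldots$ is an $R$-basis of $\fe_R$. Since $Q_0,\ldots,Q_{c-1}$ act independently, the $D_i$ form a basis of $\fk$, and $\fq$ is free of rank $c$. The lowest terms show that
$$\fk_i:=\fk\cap(RQ_i+RQ_{i+1}+\cdots)$$
has basis $D_i,D_{i+1},\ldots$. This submodule is $A$-stable, since the adjoint action does not lower degrees in $\fe$. Taking the coefficient of $Q_i$ gives an isomorphism of $A$-$R$-modules
\begin{equation}\label{rankone}
\fk_i/\fk_{i+1}\simeq(e^{2^{i+1}}R)[2^{i+1}-1].
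\end{equation}

Now filter the Koszul complex by the $A$-stable subcomplexes
$$\sum_{a'\geq a}\Gamma_R^{a'}(\fk)\cdot\Gamma_R(\fe_R)\otimes_RM .$$
The above basis splits this filtration over $R$. It identifies the complex with $\Gamma_R(\fk)\otimes_R(\Gamma_R(\fq)\otimes_RM)$, where the first factor has zero differential. Therefore $H_j(M)$ has a finite filtration by $A$-$R$-modules with quotients
$$\Gamma^a_R(\fk)\otimes_RN_{j-a}\quad(0\leq a\leq j),\qquad N_i:=H_i(\Gamma_R(\fq)\otimes_RM).$$
The module $\Gamma_R^i(\fq)\otimes_RM$ embeds in $(R[-1]^c)^{\otimes i}\otimes_RP$, so $N_i\in\cc'$. Moreover $N_i$ is a quotient of $H_i(M)$, so $E$ acts trivially on it.

Finally, the $\fk_i$ induce a filtration of $\Gamma_R^a(\fk)$ which is $A$-stable, split over $R$, and finite in each degree. Its quotients are tensor products of $a$ modules of the form (\ref{rankone}). Such a product is $(e^{2m}R)[d]$, where $m$ is a sum of $a$ powers of $2$ and $d=2m-a$. This gives the required filtration. \epf

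Theorem \ref{wood} is the case $N=P$, $k=0$ of the next statement.

\begin{prop}
Every module in $\cc$ is $s$-sparse for every $s$.
\end{prop}

\pf We use induction on $c$. If $c=0$, the modules are finite-dimensional. By the May spectral sequence (\cite{May1}), $\Tor_s(\ft)$ lies in degrees which are sums of $s$ numbers $2^a-2^{a'}$. This settles the case $c=0$, so let $c\geq1$.

{\it Step 1: the torsion modules in $\cc$ are $s$-sparse for all $s$.} It suffices to treat $I/J$ with $J\neq0$. By a theorem of Serre (\cite{Se}), $J$ contains a product $\chi_1\cdots\chi_m$ of nonzero linear forms. The partial products filter $P/(\chi_1\cdots\chi_m)$, and the $i$th quotient is a shift of an $A$-stable ideal of $P/\chi_i$. Hence $I/J$ has a finite filtration whose quotients belong to the classes $\cc$ of various rings $P/\chi$.

If $N$ is a module over $P/\chi$, then
$$N(k)\simeq N(\bar k)[k_\chi],\qquad \bar k_{\bar\lambda}:=k_\lambda+k_{\lambda+\chi}.$$
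Since $w(\bar k)\leq2w(k)$ and $w(k_\chi)\leq w(k)$, the induction hypothesis applies.

{\it Step 2: induction on $s$.} Assume that all modules in $\cc$ are $s'$-sparse for $s'<s$. It is enough to prove that $P$ is $s$-sparse. Indeed, for a nonzero ideal $I$ the quotient $P/I$ is torsion, so Step 1 then shows that $I$ is $s$-sparse.

Fix $b$. We claim that there is a $b''$ with the following property. If $w(k)\leq b+1$ and $\Tor_s(P(k))_t\neq0$, then either $w(t)\leq b''$, or
\begin{equation}\label{desc}
t+c=2(t'+c)\quad\mbox{for some $t'$ with}\quad\Tor_s(P(\lfloor k/2\rfloor))_{t'}\neq0.
\end{equation}

Write $k=2k'+\epsilon$ with $k'=\lfloor k/2\rfloor$. There are finitely many possibilities for $\epsilon$. We have $w(k')\leq b+2$, and
$$H_j(P(k))=H_j(e^\epsilon P)\otimes_Re^{2k'}R .$$
By (\ref{ce}), the group $\Tor_{s-j}^{A/\!/E}(\ft,H_j(P(k)))$ is nonzero in degree $t$ for some $j\leq s$.

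Suppose that $j\geq1$. By Lemma \ref{koszul}(2), the same holds with $H_j(P(k))$ replaced by some module
$$(N_i\otimes_Re^{2(k'+m)}R)[d],\qquad w(k'+m)\leq b+2+s,\quad w(d)\leq2s.$$
Here $N_i$ belongs to a finite list, and its two halves are $(s-j)$-sparse. So $w(t)$ is bounded.

Suppose that $j=0$. By Lemma \ref{koszul}(1), one of three groups is nonzero in degree $t$ after twisting by $e^{2k'}R$. These are $\Tor^{A/\!/E}_s$ of the kernel, $\Tor^{A/\!/E}_{s+1}$ of the cokernel, and $\Tor^{A/\!/E}_s$ of $R[c]$. In the first two cases Step 1 bounds $w(t)$. The third case is (\ref{desc}). This proves the claim.

Now let $w(k)\leq b$ and $\Tor_s(P(k))_t\neq0$. By (\ref{w}), the claim applies to every family $\lfloor k/2^l\rfloor$. The positive integer $t+c$ can be halved only finitely often. So we reach an equality $t+c=2^l(t_l+c)$ with $w(t_l)\leq b''$. Then $w(t)\leq b''+2w(c)$, as required. \epf

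Let $K$ be a $2$-torus. The theorem of Adams, Gunawardena and Miller (\cite[\S1]{AGM}), for a trivial target group, is the isomorphism
\begin{equation}\label{agm}
\Ext^{s,t}(H^*BK)\simeq\bigoplus_{L\subseteq K}\Ext_A^{s-c,\,t-c}(H^*B(K/L),\ft),
\end{equation}
where $L$ runs over all subgroups and $c$ is the corank of $L$. It removes the dependence on the rank from Theorem \ref{wood}.

\begin{cor}\label{untw}
Let $K$ be a $2$-torus, and suppose that $\Ext^{s,t}(H^*BK)\neq0$.
\begin{enumerate}
\item We have $w(t)\leq B_0(s)$, for a constant $B_0(s)$ independent of $K$.
\item If $s\leq2$, then $t\geq0$ and $\alpha(t)\leq s$.
\end{enumerate}
\end{cor}

\pf A nonzero summand of (\ref{agm}) has $c\leq s$. It is dual to $\Tor_{s-c}(P)_{t-c}$, where $P$ has $c$ variables. So (1) follows from Theorem \ref{wood}.

For (2) there are three cases. If $c=s$, then $\alpha(t)\leq c$ by Wood's theorem (\cite{W}). If $c=0$, the summand is spanned by products of $s$ of the classes $h_i$, which have degree $2^i$ (\cite{Ad}). There remains $s=2$, $c=1$. The group $\Ext^1_A(\widetilde H^*\mathbb{R}P^\infty,\ft)$ is spanned by the classes $\hat h_ih_j$, of degree $2^i-1+2^j$ (see \cite{L}). The unit of $H^*\mathbb{R}P^\infty$ contributes the degrees $2^j$. In both cases $t$ is a sum of two powers of $2$. \epf

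\section{Spheres of bounded Adams filtration}

In this section $\Sigma$ is a homotopy $n$-sphere, $n\geq5$, which bounds a spin manifold and has Adams filtration at most $s$. For a real representation $V$ of a $2$-torus $H$, let $BH^V$ be the Thom space of the associated bundle over $BH$, and put
$$M(H,V):=\widetilde H^*(BH^V).$$

\begin{lem}\label{borel}
If a $2$-torus acts smoothly and effectively on $\Sigma$, then a subgroup $G$ of corank at most one has a fixed point. The tangent representation of $G$ at this point is faithful.
\end{lem}

\pf Let $n(K)$ be the dimension of the fixed set of a subgroup $K$, with $n(K)=-1$ if that set is empty. If the whole group has no fixed point, Borel's formula (\cite[Chapter XIII]{Bo}) reads $n+1=\sum_K(n(K)+1)$, where $K$ runs over the subgroups of corank one. So one of them has a fixed point. A diffeomorphism of finite order of a connected manifold is the identity as soon as it fixes a point and the tangent space there. This gives the second assertion. \epf

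\begin{lem}\label{lift}
Suppose that a $2$-torus $H$ acts smoothly on $\Sigma$ with a fixed point, and let $V$ be the tangent representation at that point. Then $\Ext^{i,i}(M(H,V))\neq0$ for some $i\leq s$.
\end{lem}

\pf Identify an invariant neighbourhood of the fixed point with $V$, and collapse its complement. We get an $H$-map $\Sigma\to S^V$ which is a homotopy equivalence.

Let $h$ be the rank of $H$. Let $Y_N=(S^N)^h$ with the standard free action of $H$, and let $X_N$ be the Thom space of $V$ over $Y_N/H$. The map
$$\Sigma\times_HY_N\longrightarrow S^V\times_HY_N$$
is a homotopy equivalence of closed smooth manifolds. Its normal invariant is a map $S^V\times_HY_N\to F/O$ which restricts to $\nu(\Sigma)$ on a fibre. It is null-homotopic on the zero section, since the homotopy equivalence is a diffeomorphism over a neighbourhood of that section. The quotient by the zero section is homeomorphic to $X_N$, by inversion in the fibres. Hence $\nu(\Sigma)$ extends from the bottom sphere $S^n$ over $X_N$.

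Localize at $2$ and compose with the maps $F/O\to\cok\to SF$ of \S1.1. Let $x\in(\pi_n^s)_{(2)}$ be the image of $\nu(\Sigma)$. As $\Sigma$ bounds a spin manifold, $\nu(\Sigma)$ comes from $\cok$, so $x$ maps back to $\nu(\Sigma)$. Thus $\pm x$ is the $2$-primary part of the class of a framing of $\Sigma$, and has Adams filtration at most $s$. The space $SF$ is homotopy equivalent to the zero component of $\Omega^\infty S^\infty$. So for every $N$, the class $x$ extends to a $2$-local stable cohomotopy class of degree zero on $X_N$.

The terms of the Adams spectral sequence which contribute to this cohomotopy group are the finite groups $\Ext^{i,i}(\widetilde H^*X_N)$. Compute Ext with a minimal free resolution of $\ft$. The cochain groups for $X_N$ are finite in each bidegree, and their inverse limit is the cochain complex for $M(H,V)$. Therefore
$$\Ext^{i,i}(M(H,V))=\varprojlim_N\Ext^{i,i}(\widetilde H^*X_N).$$

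Suppose that the left hand side is zero for all $i\leq s$. By finiteness, for each $N$ there is an $N'>N$ such that restriction from $X_{N'}$ to $X_N$ is zero on $\Ext^{i,i}$ for all $i\leq s$. Such a restriction raises the Adams filtration of every class of filtration at most $s$. Composing $s+1$ of these restrictions and then restricting to $S^n$, we find that $x$ has filtration greater than $s$. This is a contradiction. \epf

The next lemma removes the twist by $V$.

\begin{lem}\label{untwist}
Suppose that $\Ext^{i,t}(M(H,V))\neq0$. Then there are a subgroup $K\subseteq H$ of corank $c\leq i$ and an integer $d$ such that
$$\dim V^H\leq d\leq\dim V^K-c,\qquad\Ext^{i-c,\,t+d}(H^*BK)\neq0.$$
\end{lem}

\pf We use induction on $\dim V$, for all $H$ at once. If $V$ is trivial, take $K=H$ and $d=\dim V$.

Otherwise write $V=V'\oplus\chi$, where $\chi$ is a nontrivial character with kernel $H'$. The cofibre sequence $(H/H')_+\wedge S^{V'}\to S^{V'}\to S^V$ gives a sequence of $A$-modules
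$$0\to M(H,V)\to M(H,V')\to M(H',V')\to0 .$$
It is exact, because under the Thom isomorphisms the first map is multiplication by the Euler class of $\chi$. Hence
$$\Ext^{i,t}(M(H,V'))\neq0\quad\mbox{or}\quad\Ext^{i-1,t}(M(H',V'))\neq0 .$$

In the first case, the pair $(K,d)$ given by induction for $V'$ serves for $V$, since $\dim V'^H=\dim V^H$ and $\dim V'^K\leq\dim V^K$.

In the second case, induction gives a subgroup $K\subseteq H'$ and an integer $d$. Write $c-1$ for the corank of $K$ in $H'$. Then $c\leq i$, $\Ext^{i-c,t+d}(H^*BK)\neq0$, and
$$\dim V^H\leq\dim V'^{H'}\leq d\leq\dim V'^K-(c-1)=\dim V^K-c .$$
This completes the induction. \epf

\subsection{Dimensions of fixed sets and the bound for the rank}

Let a $2$-torus $G$ act smoothly and effectively on $\Sigma$ with a fixed point. Let $V$ be the tangent representation there, and put $a(H):=\dim V^H$ for $H\subseteq G$. Applying Lemmas \ref{lift} and \ref{untwist} to the action of $H$, we get the following.

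\begin{prop}\label{fix}
For every subgroup $H\subseteq G$ there are integers $0\leq c\leq i\leq s$, a subgroup $K\subseteq H$ of corank $c$, and an integer $d$, such that
$$a(H)\leq d\leq a(K)-c,\qquad\Ext^{i-c,\,d+i}(H^*BK)\neq0 .$$
\end{prop}

\begin{thm}\label{main}
For every $s$ there is a constant $B(s)$ with the following property. If a homotopy sphere $\Sigma$ of dimension $n\geq5$ bounds a spin manifold and has Adams filtration at most $s$, then
$$r_2(\Sigma)\leq1+(s+1)(2\log_2n+5)^{B(s)} .$$
\end{thm}

\pf Put $B(s):=s+\max_{i\leq s}B_0(i)$, and let
$$\mathcal D:=\{d:0\leq d\leq n,\ w(d)\leq B(s)\}.$$
By Cor.~\ref{untw}(1), every integer $d$ occurring in Prop.~\ref{fix} lies in $\mathcal D$. In view of Lemma \ref{borel} and (\ref{count}), it suffices to show that a group $G$ as above has rank at most $(s+1)|\mathcal D|$.

We construct subgroups $G=H_0\supsetneq H_1\supsetneq\cdots$. Suppose that $H_l$ is nontrivial. Prop.~\ref{fix} gives a subgroup $K\subseteq H_l$ of corank at most $s$ and an element $d_l\in\mathcal D$ with $a(H_l)\leq d_l\leq a(K)$. If $K$ is trivial, put $H_{l+1}:=K$. Otherwise some nontrivial character of $K$ occurs in the faithful representation $V$, and we let $H_{l+1}$ be its kernel. In this case
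$$a(H_{l+1})>a(K)\geq d_l .$$

Thus the $d_l$ increase strictly, and the trivial group is reached after at most $|\mathcal D|$ steps. Each step lowers the rank by at most $s+1$. \epf

\begin{cor}\label{lie}
Under the hypotheses of Theorem \ref{main}, a compact Lie group acting smoothly and effectively on $\Sigma$ has dimension at most
$$4\big(1+(s+1)(2\log_2n+5)^{B(s)}\big)^2 .$$
\end{cor}

\pf A compact Lie group of rank $r$ contains $(\bz/2)^r$. By the classification of simple groups, its dimension is at most $4r^2$. \epf

\section{Mahowald spheres}

In this section $\Sigma$ is a Mahowald sphere of dimension $n=2^j$, $j\geq4$ (see Example \ref{mah}). We keep the notation $G$, $V$, $a(H)$ of \S2.1.

\begin{nota}\rm
For $H\subseteq G$, let $q(H)$ be the least power of $2$ which is at least $a(H)+2$. Thus $q(H)\in\{2,4,\ldots,2^{j+1}\}$, and $q(K)\geq q(H)$ whenever $K\subseteq H$.
\end{nota}

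\begin{lem}\label{alt}
For every $H\subseteq G$, either $\alpha(a(H)+2)\leq2$, or $H$ has a subgroup $K$ of corank one with $q(K)>q(H)$.
\end{lem}

\pf Take $c\leq i\leq2$, $K$ and $d$ as in Prop.~\ref{fix}. By Cor.~\ref{untw}(2),
$$\alpha(d+i)\leq i-c .$$
If $c=0$, then $d=a(H)$, and $\alpha(d+2)\leq\alpha(d+i)+(2-i)\leq2$.

If $c\geq1$, then $d+i>0$, which forces $i=2$ and $c=1$. So $d+2$ is a power of $2$, and $a(H)+2\leq d+2<a(K)+2$. Hence $q(H)\leq d+2<q(K)$. \epf

\begin{lem}\label{reg}
If $H\subseteq G$ has rank greater than $j$, then it has a subgroup $K$ of corank at most $3$ with $q(K)>q(H)$.
\end{lem}

\pf Suppose that $q(K)=q(H)=:q$ for every $K\subseteq H$ of corank at most $3$. For $K$ of corank at most $2$, Lemma \ref{alt} gives $\alpha(a(K)+2)\leq2$. Since $q/2<a(K)+2\leq q$, the number
$$g(K):=a(K)+2-q/2$$
is then a power of $2$.

Let $\chi$ and $\chi'$ be distinct nontrivial characters of $H$ which occur in $V$, with kernels $K$ and $K'$. Then $g(K)$ and $g(K')$ exceed $g(H)$, so both are even multiples of it. If $\chi\chi'$ did not occur in $V$, we would have
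$$g(K\cap K')=g(K)+g(K')-g(H).$$
This is $g(H)$ times an odd number greater than one, and so is not a power of $2$. Hence $\chi\chi'$ occurs in $V$.

It follows that the characters of $H$ occurring in $V$, together with the trivial one, form a group. As $V$ is faithful, it is the group of all characters of $H$. Therefore $|H|-1\leq\dim V=2^j$, and $H$ has rank at most $j$. This contradicts the hypothesis. \epf

\begin{thm}\label{eta}
If $\Sigma$ is a Mahowald sphere of dimension $2^j$, $j\geq4$, then
$$r_2(\Sigma)\leq4j+1 .$$
\end{thm}

\pf By Lemma \ref{borel} it is enough to show that $G$ has rank at most $4j$. Starting from $G$, apply Lemma \ref{reg} as long as the rank exceeds $j$. The function $q$ takes at most $j+1$ values, so there are at most $j$ steps. Each step lowers the rank by at most $3$, and the last group has rank at most $j$. \epf

\begin{cor}
If the alternating group on $m$ letters acts smoothly and effectively on a Mahowald sphere of dimension $2^j$, then $m\leq8j+3$.
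\end{cor}

\pf This group contains a product of $\lfloor m/4\rfloor$ Klein four-groups. So Theorem \ref{eta} gives $2\lfloor m/4\rfloor\leq4j+1$. \epf

For comparison, the alternating group on $2^j+2$ letters acts linearly and effectively on the standard sphere of dimension $2^j$.

\bigskip
\noindent{\bf Concluding Remarks:}
\begin{enumerate}
\item {\it The order of growth}: We do not know whether $r_2$ is bounded on the family of Mahowald spheres. Lemma \ref{alt} cannot decide this. For the regular representation of $(\bz/2)^j$, every $a(H)$ is a power of $2$, so the first alternative of that lemma always holds. We also do not know whether the exponent $B(s)$ in Theorem \ref{main} can be replaced by $1$, at the cost of a constant factor.

\item {\it Other spheres and other primes}: We have not estimated $B(s)$. Theorem \ref{main} therefore gives no explicit information on families whose Adams filtration grows with the dimension. We have not treated elementary abelian $p$-groups for odd $p$.
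\end{enumerate}

\end{document}
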